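\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\hess}{\mathrm{Hess}\,}
\newcommand{\va}{\varphi}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\qed}{\unskip\nobreak\hskip8pt\rule{4pt}{7pt}\par\vspace{2ex}}
\newcommand{\sect}[2]{\par\vspace{3ex}\noindent{\bf\large \S #1 #2}\par\nopagebreak\vspace{2ex}}

\begin{document}

\title{A direct construction of the submanifolds\\ with flat normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dajczer, Florit and Tojeiro that
describes all Euclidean submanifolds with flat normal bundle by means of
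functions with commuting Hessians. Both directions follow from one invertible
change of unknowns in the equations of a parallel normal frame, and no
transformation theory is needed. The same argument gives their more general
result on submanifolds with a parallel flat normal subbundle.
\end{abstract}

Ferapontov \cite{fe} found a matrix formula for the submanifolds of the sphere
that have flat normal bundle and admit principal coordinates. Dajczer, Florit
and Tojeiro \cite{dft} removed the assumption on the coordinates. To do so they
extended to submanifolds the vectorial Ribaucour transformation of Liu and
Ma\~nas \cite{lm}, and obtained as its main application the following result.

\begin{theorem}\label{main}
Suppose that $\va=(\va_1,\ldots,\va_m)^t\colon U\to\R^m$ is a smooth map on a
simply connected open set $U\subset\R^n$ whose components have pairwise
commuting Hessians, and set $G=(\nabla\va_1,\ldots,\nabla\va_m)$. Then the system
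\begin{equation}\label{omega}
\Omega+\Omega^t=G^tG+I,\qquad d\Omega=G^t\,dG
\end{equation}
has a solution $\Omega\colon U\to Gl(\R^m)$. For every solution, the restriction of
\begin{equation}\label{formula}
f=\begin{pmatrix} id-G\Omega^{-1}\va\\ -\Omega^{-1}\va\end{pmatrix}
\colon U\to\R^{n+m}
\end{equation}
to its set of regular points has flat normal bundle.

Conversely, let $f\colon M^n\to\R^{n+m}$ be an immersion with flat normal bundle
and let $x_0\in M^n$. After a translation of $\R^{n+m}$, there are coordinates
around $x_0$ in which $f$ has this form.
\end{theorem}

This is Theorem 1 of \cite{dft}, with the small addition that $\Omega$ is
defined and invertible on all of $U$. The signs in (\ref{formula}) are those of
Theorem 18 of that paper, from which Theorem 1 is deduced there. The plus signs
in the statement of the latter are a misprint (see Remark \ref{sign}). The
translation is implicit in the proof in \cite{dft} and cannot be omitted (see
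Remark \ref{transl}).

The original proof develops vectorial Combescure and Ribaucour transformations,
computes the differential and the normal connection of a transform, and shows
that the inverse of a transformation is of the same kind. For the converse, the
submanifold is transformed into an affine subspace and the transformation is then
inverted. Burstall, Hertrich-Jeromin and Lara Miro \cite{bhl} later gave a
geometric approach to the resulting {\em Ribaucour coordinates}. They work in
M\"obius geometry, lower the codimension by one unit at a time, and combine the
steps through a Bianchi permutability result.

Our starting point is Ferapontov's. In Section 2 of \cite{fe} he writes an
orthonormal frame as
$$
W=\begin{pmatrix}G\Omega^{-1}\\ \Omega^{-1}-I\end{pmatrix},
$$
uses this substitution in both directions, and notes that $W^tW=I$ amounts to the
first equation in (\ref{omega}). The substitution is a form of the Cayley
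transform for Stiefel manifolds (cf.\ \cite{mpt}). He handles the second equation
through the fact that the partial derivatives of $W$ in principal coordinates
have rank at most one. What we add is an extension of the substitution to the
position vector, in a form that can be differentiated directly. One
differentiation and one matrix product then show that $W$ is parallel and normal
exactly when $d\Omega=G^tdG$ and the columns of $G$ are the gradients of the
$\va_i$ (Proposition \ref{key}). Thus principal coordinates, transformations and
induction on the codimension are all avoided. Apart from matrix algebra, the proof
of Theorem \ref{main} uses only the exactness of closed one-forms, the inverse
function theorem and the existence of local parallel frames in a flat bundle.

We also obtain the spherical case (Corollary \ref{sphere}) and the general
theorem of \cite{dft} on parallel flat normal subbundles (Theorem \ref{general}).
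The results of that paper on permutability and on Dupin principal normals are
neither used nor reproved.

\sect{1}{Preliminaries.}

All maps are smooth, vectors are columns, and $G_i$ denotes the $i$-th column of
a matrix $G$. An immersion $f\colon M^n\to\R^{n+m}$ has flat normal bundle if and
only if it has, near each point, an orthonormal normal frame that is parallel in
the normal connection. The columns of a map $W$ into $M_{(n+m)\times m}(\R)$ form
such a frame precisely when
\begin{equation}\label{frame}
W^tW=I,\qquad W^tdW=0,\qquad W^tdf=0.
\end{equation}

We first record when (\ref{omega}) can be solved.

\begin{lemma}\label{exist}
Let $M$ be simply connected and let $G\colon M\to M_{k\times m}(\R)$. Then
(\ref{omega}) has a solution $\Omega\colon M\to M_{m\times m}(\R)$ if and only if
the bilinear forms $\langle dG_i(X),dG_j(Y)\rangle$, $1\leq i,j\leq m$, are
symmetric in $X$ and $Y$. Every solution is invertible at each point.
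\end{lemma}

\proof The $(i,j)$ entry of $G^tdG$ has exterior derivative
$$
\langle dG_i(X),dG_j(Y)\rangle-\langle dG_i(Y),dG_j(X)\rangle,
$$
so the condition holds if and only if $G^tdG$ has a primitive $\Omega$. In that
case the symmetric matrix $S=\Omega+\Omega^t-G^tG-I$ is constant, and $\Omega-S/2$
solves (\ref{omega}). Any solution satisfies
$2\langle\Omega v,v\rangle=|Gv|^2+|v|^2$, hence is invertible.\qed

If $M\subset\R^n$ is open and $G_i=\nabla\va_i$, the bilinear forms in the lemma
are $\langle X,(\hess\va_i)(\hess\va_j)Y\rangle$. Their symmetry then means that
the Hessians commute.

\sect{2}{The change of unknowns.}

Let $E=\binom{0}{I}$ be the matrix of the inclusion of $\R^m$ into
$\R^k\times\R^m$. On a manifold $M$, consider pairs and quadruples of maps
\begin{align*}
(f,W)&\colon M\to\R^{k+m}\times M_{(k+m)\times m}(\R),
\quad\mbox{with } I+E^tW \mbox{ invertible},\\
(g,\va,G,\Omega)&\colon M\to\R^k\times\R^m\times M_{k\times m}(\R)\times Gl(\R^m).
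\end{align*}
The relations
\begin{equation}\label{change}
(W+E)\,\Omega=\binom{G}{I},\qquad f+(W+E)\,\va=\binom{g}{0}
\end{equation}
define a bijection between pairs and quadruples. Indeed, for a given quadruple
their unique solution is
\begin{equation}\label{solved}
W=\begin{pmatrix}G\Omega^{-1}\\ \Omega^{-1}-I\end{pmatrix},\qquad
f=\begin{pmatrix}g-G\Omega^{-1}\va\\ -\Omega^{-1}\va\end{pmatrix}.
\end{equation}
For a given pair, their last $m$ rows say that $\Omega=(I+E^tW)^{-1}$ and
$\va=-\Omega E^tf$, and their first $k$ rows then define $G$ and $g$.

\begin{proposition}\label{key}
A pair $(f,W)$ satisfies (\ref{frame}) if and only if the corresponding quadruple
satisfies (\ref{omega}) and $d\va=G^tdg$.
\end{proposition}

\proof Since $W\Omega=\binom{G}{I-\Omega}$, we have
$$
\Omega^t(W^tW-I)\,\Omega=G^tG+I-\Omega-\Omega^t.
$$
Hence the first equations in (\ref{frame}) and (\ref{omega}) are equivalent, and
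we may assume that both hold. Then $\Omega^tW^t(W+E)=\Omega^t(I+E^tW)^t=I$. The
derivative of (\ref{change}) is
\begin{equation}\label{diff}
\begin{aligned}
(dW)\,\Omega+(W+E)\,d\Omega&=\binom{dG}{0},\\
df+(dW)\,\va+(W+E)\,d\va&=\binom{dg}{0}.
\end{aligned}
\end{equation}
Multiplying on the left by $\Omega^tW^t=(G^t,\;I-\Omega^t)$ gives
\begin{align*}
\Omega^t(W^tdW)\,\Omega&=G^tdG-d\Omega,\\
\Omega^t\big(W^tdf+(W^tdW)\,\va\big)&=G^tdg-d\va.
\end{align*}
Since $\Omega$ is invertible, the two left-hand sides vanish if and only if
$W^tdW=0$ and $W^tdf=0$.\qed

\sect{3}{Submanifolds with flat normal bundle.}

In this section we take $k=n$.\vspace{1ex}

\noindent{\em Proof of Theorem \ref{main}:} Lemma \ref{exist} provides $\Omega$.
For $g=id$, the equation $d\va=G^tdg$ is the definition of $G$. By Proposition
\ref{key} the maps (\ref{solved}) satisfy (\ref{frame}), so $f$ has flat normal
bundle wherever it is regular.

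For the converse, translate so that $f(x_0)=0$ and choose $W$ satisfying
(\ref{frame}) near $x_0$. The number $\det(I+E^tW(x_0))$ is an affine function of
each column of $W(x_0)$, so its average over the $2^m$ choices of signs for these
columns is $\det I=1$. After changing some signs, we may therefore assume that
$I+E^tW$ is invertible near $x_0$. By Proposition \ref{key}, the corresponding
quadruple satisfies (\ref{omega}) and $d\va=G^tdg$. Moreover $\va(x_0)=0$, because
$\va=-\Omega E^tf$.

If $X\in T_{x_0}M$ and $dg(X)=0$, then $d\va(X)=G^tdg(X)=0$. The second equation
in (\ref{diff}) now gives $df(X)=0$, that is, $X=0$. Thus $g$ is an immersion
near $x_0$.

Since $k=n$, we can use $g$ as a chart onto a ball $U\subset\R^n$. In this chart
$g=id$, so $G_i=\nabla\va_i$ and (\ref{solved}) gives (\ref{formula}). The Hessians
commute by Lemma~\ref{exist}, because (\ref{omega}) has a solution.\qed

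The next result is Corollary 19 of \cite{dft}, up to a change of sign of the last
$m$ coordinates.

\begin{corollary}\label{sphere}
For $G$ and $\Omega$ as in Theorem \ref{main}, each column of the matrix $W$ in
(\ref{solved}) is, where regular, an immersion into $\Sf^{n+m-1}$ with flat normal
bundle. Up to an isometry of the sphere, every immersion
$w\colon M^n\to\Sf^{n+m-1}$ with flat normal bundle is of this form near each point.
\end{corollary}

\proof If $w$ is a column of $W$, then $(w,W)$ satisfies (\ref{frame}). Hence the
other columns form a parallel orthonormal frame of the normal bundle of $w$ in the
sphere. Conversely, $w$ together with such a frame gives a matrix $W$ for which
$(w-w(x_0),W)$ satisfies (\ref{frame}). After an orthogonal transformation
$W(x_0)=E$, and then the preceding proof applies to this pair with no change of
signs.\qed

The following two examples concern only the wording of Theorem \ref{main}.

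\begin{remark}\label{sign}
{\em The map $h=(id+G\Omega^{-1}\va,\;\Omega^{-1}\va)$ printed in Theorem 1 of
\cite{dft} need not have flat normal bundle. On $\R^2$ take $\va_1=x$ and
$\va_2=y+x^2/2$, with
$$
G=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\Omega=\begin{pmatrix}1&x\\0&1+x^2/2\end{pmatrix}.
$$
In the coordinates $x$ and $u=\va_2/(1+x^2/2)$ we have
$$
h=\big(2x,\;2u+x^2(u-1)/2,\;x-xu,\;u\big).
$$
At the origin, the shape operators for the normal vectors $(1,0,-2,0)$ and
$(0,1,0,-2)$ are
$\frac15\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$ and
$\frac15\left(\begin{smallmatrix}-1&0\\0&0\end{smallmatrix}\right)$, which do not
commute.}
\end{remark}

\begin{remark}\label{transl}
{\em Let $m=1$, and suppose that (\ref{formula}) parametrizes the unit sphere
centered at $E$ near the point $2E$. The unit normal $W$ in (\ref{solved}) never
equals $-E$, so $W=f-E$. Then (\ref{change}) reads $(1+\va)f=\binom{g}{0}$. This
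forces $\va=-1$ and $g=0$, whereas $g=id$. So a translation is needed here.}
\end{remark}

\sect{4}{Parallel flat normal subbundles.}

Taking $k=n+p$ we now prove Theorem 18 of \cite{dft}. Below, $\alpha$, $A$ and
$\nabla^\perp$ are the second fundamental form, the shape operator and the normal
connection of $g$.

\begin{theorem}\label{general}
Let $M^n$ be simply connected, with the metric induced by an immersion
$g\colon M^n\to\R^{n+p}$. Suppose that the functions $\va_i$ and the normal vector
fields $\beta_i$, $1\leq i\leq m$, are such that
\begin{equation}\label{beta}
\alpha(X,\nabla\va_i)+\nabla_X^\perp\beta_i=0\quad\mbox{for all } X\in TM
\end{equation}
and the tensors $\Phi_i=\hess\va_i-A_{\beta_i}$ commute pairwise. Set
$G_i=g_*\nabla\va_i+\beta_i$. Then (\ref{omega}) has a solution
$\Omega\colon M^n\to Gl(\R^m)$. For every solution, the map
$f\colon M^n\to\R^{n+p+m}$ in (\ref{solved}) has a parallel flat normal subbundle
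of rank $m$ over its set of regular points.

Conversely, an immersion $f\colon M^n\to\R^{n+p+m}$ with such a subbundle has this
form near each point, after a translation.
\end{theorem}

\proof Say that $dG$ is {\em tangent\/} to $g$ if all its columns take values in
$g_*TM$, and likewise for $dW$ and $f$. For an immersion $g$, the equation
$d\va=G^tdg$ means that $G_i=g_*\nabla\va_i+\beta_i$ with $\beta_i$ normal. The
Gauss and Weingarten formulas then give
$$
dG_i(X)=g_*\Phi_iX+\alpha(X,\nabla\va_i)+\nabla^\perp_X\beta_i.
$$
So (\ref{beta}) says that $dG$ is tangent to $g$. When it holds, Lemma \ref{exist}
shows that (\ref{omega}) is solvable if and only if the symmetric tensors $\Phi_i$
commute. On the other hand, if the columns of $W$ are normal to $f$, they are
parallel if and only if $dW$ is tangent to $f$.

In the direct statement we thus obtain $\Omega$, and by Proposition \ref{key} the
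pair (\ref{solved}) satisfies (\ref{frame}). In the converse, a parallel
orthonormal frame $W$ of the subbundle satisfies (\ref{frame}). The second and
third paragraphs of the proof of Theorem \ref{main} do not use that $k=n$. They
give a quadruple satisfying (\ref{omega}) and $d\va=G^tdg$ on a simply connected
neighborhood where $g$ is an immersion. In both cases it remains to show that,
where $f$ and $g$ are immersions, $dG$ is tangent to $g$ if and only if $dW$ is
tangent to $f$.

Substituting $d\Omega=G^tdG$ and $d\va=G^tdg$ in (\ref{diff}) yields
$$
(dW)\,\Omega=P\,dG,\qquad df+(dW)\,\va=P\,dg,
$$
where $P=\binom{I}{0}-(W+E)G^t$. The matrix $P$ is injective, since
$(I,\,-G)(W+E)=0$ by (\ref{change}), and hence $(I,\,-G)P=I$. If $dG$ is tangent
to $g$, then the columns of $dW$, and therefore also $df$, take values in
$Pg_*TM$. If $dW$ is tangent to $f$, then $P\,dg$ takes values in $f_*TM$. Either
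assumption thus implies $Pg_*TM=f_*TM$, both bundles having rank $n$. The other
tangency now follows from $(dW)\,\Omega=P\,dG$.\qed

\begin{remark}
{\em In the language of \cite{dft}, $f$ is a vectorial Ribaucour transform of $g$,
and $P$ and $-W$ are the two blocks of columns of the associated bundle isometry.
The matrix $I+E^tW$ also occurs there, with the opposite sign of the frame, among
the data of the transformation that takes $f$ back to $g$.}
\end{remark}

\end{document}
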